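\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\aA}{\mathfrak{A}}
\newcommand{\aD}{\mathfrak{D}}
\newcommand{\aG}{\mathfrak{G}}
\newcommand{\aK}{\mathfrak{K}}
\newcommand{\aM}{\mathfrak{M}}
\newcommand{\aU}{\mathfrak{U}}
\newcommand{\aW}{\mathfrak{W}}
\newcommand{\oE}{\mathcal{E}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sma}{\wedge}
\newcommand{\hC}{\widehat{C}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Env}{\mathrm{Env}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\CoEnd}{CoEnd}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Tw}{Tw}

\newtheorem{thm}[equation]{Theorem}
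\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{cons}[equation]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Completion and the Iterated Bar Construction]
{Topological Quillen Completion of $E_{n}$ Ring Spectra and the
Iterated Bar Construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $n$-fold bar construction of an augmented $E_{n}$ algebra is an
$E_{n}$ coalgebra whose coaugmentation coideal is a shift of
topological Quillen homology.  We show that for all algebras over a
field, and for all connective algebras, the cobar construction of this
coalgebra is the topological Quillen completion.  Over the sphere
spectrum and over the integers this fails for every $n\geq 2$, already
for the trivial extension by one class of degree $-1$.
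\end{abstract}

\maketitle

\section{Introduction}

Topological Quillen homology is the basic homology theory of
structured ring spectra, and it is hard to compute from its
definition.  For an augmented $E_{n}$ algebra $A$ over a commutative
$S$-algebra $R$, Basterra and Mandell \cite[1.3]{BM} reduced the
computation to $n$ successive bar constructions.  Writing $QA$ for the
derived indecomposables, they constructed a natural equivalence of
$R$-modules
\begin{equation}\label{eqbm}
B^{n}A\simeq R\vee \Sigma^{n}QA.
\end{equation}
Other proofs, in more general ambient categories, have been given by
Francis \cite{Francis}, by Galatius, Kupers, and Randal-Williams
\cite[13.7]{GKRW}, and by Heuts and Land \cite{HL}.

Obstruction theory needs more than the module $QA$.  The functor $Q$
is left adjoint to the trivial algebra functor $Z$, and the
obstruction theory for maps into $A$ comes from the Bousfield--Kan
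resolution by trivial algebras.  Its limit is the \emph{topological
Quillen completion}
\[
A^{\wedge}_{Q}=\Tot\,(ZQ)^{\bullet+1}A.
\]
The left side of~\eqref{eqbm} also has more structure.  Lurie
\cite[\S5.2.3]{HA} makes $B^{n}A$ an $E_{n}$ coalgebra and constructs
a right adjoint of $B^{n}$, the cobar construction $C^{n}$.
The equivalence~\eqref{eqbm} says that $B^{n}A$ determines the first
stage of the resolution.  This paper asks whether the coalgebra
$B^{n}A$ recovers its limit, that is, whether
$C^{n}B^{n}A\simeq A^{\wedge}_{Q}$.

We start with two refinements of~\eqref{eqbm} that need no hypotheses.
The module $QA$ is a coalgebra over the Koszul dual of the $E_{n}$
operad (see Section~\ref{secuniv}).  Let $S^{E_{n}}$ denote the
unreduced suspension of the space $E_{n}(2)$.  This is an $n$-sphere
with an action of the group $\Aut(E_{n})$ of homotopy automorphisms of
the operad.

\begin{thm}\label{maincoalg}
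There is an equivalence from the stable non-unital $E_{n}$ operad to
the $n$-fold operadic suspension of its Koszul dual, under
which~\eqref{eqbm} is an equivalence of $E_{n}$ coalgebras.  Both
equivalences are $\Aut(E_{n})$-equivariant when the suspensions are
formed with $S^{E_{n}}$.
\end{thm}

Self-duality of the operad, with $O(n)$-equivariance, is a theorem of
Ching and Salvatore \cite{CS}.  Malin \cite{Malin} gave a second proof
using coendomorphisms of the trivial right module, a strategy that he
reports Lurie had announced, and we use the same definition of the
Koszul dual.  A comparison with Lurie's bar construction is attributed
to Heuts and Land in \cite[App.~C]{KRS}.  What we add is the
equivariance under all of $\Aut(E_{n})$.  We do not compare our
equivalence of operads with those of \cite{CS,Malin}.

The second refinement involves the homotopy completion tower
$\{t_{s}A\}$ of Harper and Hess \cite{HH}, in which $t_{s}A$ is
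obtained by killing the operations of arity greater than $s$.

\begin{thm}\label{maintower}
For every augmented $E_{n}$ algebra $A$, the tower of partial cobar
constructions of $B^{n}A$ is naturally pro-equivalent to $\{t_{s}A\}$.
In particular, $C^{n}B^{n}A\simeq \lim t_{s}A$ as algebras under $A$.
\end{thm}

This is the counterpart for Lurie's adjunction of a theorem of Heuts
\cite[2.1]{Heuts} on operadic Koszul duality, and the relation between
the two towers goes back to Ayala and Francis \cite{AF}.  We give a
short proof with the uniform bounds that we need.  It yields a natural
map of algebras under $A$,
\[
\gamma\colon A^{\wedge}_{Q}\longrightarrow C^{n}B^{n}A,
\]
which is the subject of our main result.

\begin{thm}\label{maincomp}
Let $A$ be an augmented $E_{n}$ algebra over $R$, $1\leq n<\infty$.
\begin{enumerate}
\item If $R$ is a field, then $\gamma$ is an equivalence.
\item If $R$ and $A$ are connective, then $\gamma$ is an equivalence.
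\item Let $R$ be connective and let $\fm$ be a finitely generated
maximal ideal of $\pi_{0}R$.  If $R$ has only finitely many non-zero
homotopy groups, or if $A$ is $(-1)$-connective, then $\gamma$ is an
equivalence after completion at $\fm$.
\end{enumerate}
\end{thm}

Part~(1) has no hypothesis of connectivity, finiteness, or
characteristic.  In cases (1) and~(2), adjunction gives
\[
\Map(B^{n}A',B^{n}A)\simeq \Map(A',A^{\wedge}_{Q})
\]
for every $A'$.  Thus the Bousfield--Kan resolution computes maps of
$E_{n}$ coalgebras, and $B^{n}$ is fully faithful on the algebras
with $A\simeq A^{\wedge}_{Q}$.

The two completions $A^{\wedge}_{Q}$ and $\lim t_{s}A$ were compared
in \cite{HH,CH} for $0$-connected augmentation ideals, and by
Schonsheck \cite{Schonsheck} for connective algebras with
$0$-connected homology.  Heuts \cite[\S11]{Heuts} isolated the
condition needed in general, that trivial algebras be complete; he
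calls it \emph{good completion} and gives examples in
\cite[\S13]{Heuts}.  Petersen, Roca i Lucio, and Yalin \cite{PRY} give
criteria for it in characteristic zero and for non-symmetric operads,
and construct an operad for which it fails.  In this language,
part~(1) says that $E_{n}$ has good completion over every field.
Part~(2) and the characteristic zero case of~(1) can be had by
arguments of a familiar kind.  The substance of the theorem is in
positive characteristic, where for $n\geq 2$ we know of no earlier
result, and in part~(3), which depends on that case.

One would like to remove the hypotheses altogether.  This is
impossible.

\begin{thm}\label{maincounter}
Let $n\geq 2$, and suppose that $H\bF_{p}\sma R\neq 0$ for infinitely
many primes $p$, as for $R=S$ and $R=H\bZ$.  For the trivial algebra
$A=R\vee\Sigma^{-1}R$, we have $A^{\wedge}_{Q}\simeq A$, but
$\pi_{-2}$ of the cofiber of $\gamma$ is uncountable.
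\end{thm}

So the $E_{n}$ operads do not have good completion over $S$ or $\bZ$.
The connectivity bound in Theorem~\ref{maincomp}(2) is sharp, and the
completion in~(3) cannot be omitted in either of its two cases.  Our
results leave one natural question open: whether, for $R=S$, the map
$\gamma$ is a $p$-adic equivalence when $A$ is not $(-1)$-connective.

\subsection*{Terminology}

We work with $\infty$-categories, and all constructions are derived.
We write $\aM$ for a presentably symmetric monoidal stable
$\infty$-category with unit $\one$, the main example being
$R$-modules.  Unless otherwise specified, ``algebra'' means augmented
$E_{n}$ algebra and ``coalgebra'' means coaugmented $E_{n}$ coalgebra.
In $\aM$ these are equivalent to their non-unital versions
\cite[5.4.4.10]{HA}.  We write $A=\one\oplus\bar A$, and $FY$ for the
free algebra on $Y$.  An object is $e$-connective if its homotopy
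groups vanish in degrees below $e$.

\subsection*{Outline}

Section~\ref{secbar} recalls Lurie's adjunction and its behavior on
graded algebras.  Section~\ref{secuniv} introduces the universal
algebra and proves Theorem~\ref{maincoalg}.  Section~\ref{sectower}
proves Theorem~\ref{maintower}, constructs $\gamma$, and reduces its
study to trivial algebras.  Section~\ref{secfield} proves
Theorem~\ref{maincomp}(1) by an analysis of the bar spectral sequences
of iterated loop spaces, and Section~\ref{secconn} proves parts (2)
and~(3).  Section~\ref{seccounter} proves Theorem~\ref{maincounter}.

\section{The Iterated Bar and Cobar Constructions}\label{secbar}

This section collects the facts about $B^{n}$ and $C^{n}$ that we use.
Let $\aD$ be a symmetric monoidal $\infty$-category with geometric
realizations and totalizations.  A \emph{twisting morphism} from an
algebra $A$ to a coalgebra $D$ is a lift of the pair $(A,D)$ to an
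$E_{n}$ algebra in the twisted arrow category of the objects under and
over $\one$.  We write $\Tw(A,D)$ for the space of these.

\begin{thm}[Lurie {\cite[\S\S5.2.2--5.2.3]{HA}}]\label{thmlurie}
There are functors $B^{n}$ and $C^{n}$ and natural equivalences
\[
\Map(B^{n}A,D)\simeq\Tw(A,D)\simeq\Map(A,C^{n}D).
\]
For $n=1$, $BA$ is the realization of the simplicial bar construction,
and $B$ commutes with monoidal functors that preserve realizations.
If the tensor product preserves realizations in each variable, then
$B^{n}$ is symmetric monoidal, and it is the composite of $B$, formed
in $E_{n-1}$ algebras, with $B^{n-1}$.  The dual statements hold for
$C^{n}$.
\end{thm}

Under the last hypothesis, $B^{n}A$ is the realization of an $n$-fold
simplicial object with terms $A^{\otimes p_{1}\dotsm p_{n}}$, and it
commutes with symmetric monoidal functors that preserve realizations.
We write $\sk_{r}B^{n}A$ for the colimit over the multidegrees with
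all $p_{i}\leq r$.  From~\eqref{eqbm} we need only the case of free
algebras, which holds in any $\aM$ \cite[\S2]{HL}:
\begin{equation}\label{eqfree}
B^{n}FY\simeq\one\oplus\Sigma^{n}Y.
\end{equation}

The tensor product of $\aM$ need not preserve totalizations, so to
describe $C^{n}$ we pass to pro-objects.

\begin{cons}\label{conspro}
The category $\Pro\aM$ has small limits and colimits, and its tensor
product preserves limits in each variable.  For a coalgebra $D$ in
$\aM$, let $\hC^{n}D$ be its cobar construction in $\Pro\aM$.  By
Theorem~\ref{thmlurie}, its underlying pro-object is the tower
$\{C^{n}_{r}D\}$, where $C^{n}_{r}D$ is the limit of an $n$-fold
cosimplicial object with terms $D^{\otimes p_{1}\dotsm p_{n}}$ over
the multidegrees with all $p_{i}\leq r$.
\end{cons}

The inclusion $\aM\to\Pro\aM$ is fully faithful and symmetric
monoidal, so it preserves the spaces $\Tw(A,D)$.  Its right adjoint is
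the limit functor.  Hence $C^{n}D=\lim\hC^{n}D$, and the unit of the
adjunction is the limit of a map $\eta\colon A\to\hC^{n}B^{n}A$.  If
$\phi\colon\aM\to\aM'$ is symmetric monoidal and preserves colimits,
then $\Pro\phi$ preserves limits, so $\phi$ is compatible with
$B^{n}$, $\hC^{n}$, and $\eta$.

The term $D^{\otimes p_{1}\dotsm p_{n}}$ is the sum of the objects
$\bar D^{\otimes\sigma}$ over the subsets $\sigma$ of
$\prod_{i}\{1,\dotsc,p_{i}\}$.  Its normalized part is the sum over
those $\sigma$ that project onto every factor, and for these
$\max p_{i}\leq|\sigma|\leq p_{1}\dotsm p_{n}$.  This proves the
following lemma and its dual for skeleta.

\begin{lem}\label{lemcells}
The object $C^{n}_{r}D$ is a finite extension of shifts of
$\bar D^{\otimes j}$ with $j\leq r^{n}$.  The fiber of
$C^{n}_{r}D\to C^{n}_{r-1}D$ is a finite extension of shifts of
$\bar D^{\otimes j}$ with $j\geq r$.
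\end{lem}

We now let $\aW$ be either the category $\aG$ of symmetric sequences
of spectra under Day convolution, with weight given by arity, or the
category of modules over a field $k$ graded by a non-negative weight.
An algebra or coalgebra is \emph{connected} if its reduced part lies
in positive weights.  Results of the following kind are well known
(compare \cite{Matsuoka}); the argument for $n=1$ is the one that
Heuts \cite[\S3]{Heuts} gives for operads and credits to Ching.

\begin{prop}\label{propconn}
The functors $B^{n}$ and $C^{n}$ are inverse equivalences between
connected algebras and connected coalgebras in $\aW$.
\end{prop}

\begin{proof}
Let $n=1$.  The adjunction extends to right modules and comodules
\cite[3.26]{BCN}, with unit
\[
M\longrightarrow\Tot\bigl((M\otimes_{A}\one)\otimes
(BA)^{\otimes\bullet}\bigr);
\]
for $M=A$ this is the unit $A\to CBA$.  Both sides are exact in $M$,
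and in weights at most $s$ they depend only on the part of $M$ in
weights at most $s$.  We may therefore assume that $M$ has a single
weight.  Then $A$ acts through the augmentation,
$M\otimes_{A}\one\simeq M\otimes BA$, and the cosimplicial object is
split.  So the unit is an equivalence.  If a map $f$ of connected
coalgebras is an equivalence in weights below $m$, then in weight $m$
the fiber of $Cf$ is the desuspension of the fiber of $f$.  Hence $C$
is conservative, and the counit is also an equivalence.

For $n>1$, the forgetful functor on connected $E_{n-1}$ algebras is
symmetric monoidal and conservative, and it preserves realizations and
totalizations.  So $B$, formed in $E_{n-1}$ algebras, is an
equivalence by the case $n=1$.  By induction $B^{n-1}$ is a symmetric
monoidal equivalence, and Theorem~\ref{thmlurie} completes the proof.
\end{proof}

Call an object of $\aW$ \emph{finite} if in each weight its underlying
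spectrum or $k$-module is finite.  On finite objects, weightwise
duality $(-)^{\vee}$ is a symmetric monoidal anti-equivalence.

\begin{cor}\label{cordual}
Let $X$ be a finite object of weight one and let
$Y=(\Sigma^{n}X)^{\vee}$.  Then $B^{n}ZX\simeq(FY)^{\vee}$ as
coalgebras, and the tower $\{C^{n}_{r}B^{n}ZX\}$ is dual to the
sequence $\{\sk_{r}B^{n}FY\}$.
\end{cor}

\begin{proof}
The algebra $FY$ is finite because $E_{n}(m)/\Sigma_{m}$ has the
homotopy type of a finite complex.  By Lemma~\ref{lemcells}, $B^{n}$
and $C^{n}$ preserve finite connected objects, and duality
interchanges them.  So $C^{n}((FY)^{\vee})\simeq\one\oplus X$
by~\eqref{eqfree}.  An algebra whose reduced part has weight one is
trivial.  Now apply Proposition~\ref{propconn}.
\end{proof}

\section{The Universal Algebra and the Coalgebra Structure}
\label{secuniv}

In this section we prove Theorem~\ref{maincoalg} by working with a
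universal example.  To keep track of automorphisms, we write $\oE$ for
an arbitrary $\infty$-operad equivalent to $E_{n}$.

\begin{cons}\label{consuniv}
Let $\Env$ be the symmetric monoidal envelope of the non-unital part
of $\oE$.  Its objects are the finite sets, and a morphism $I\to J$ is
a surjection $f$ together with a point of $\prod_{j}\oE(f^{-1}j)$.
Let $\aU$ be the category of presheaves of spectra on $\Env$, with Day
convolution; its objects are the \emph{right $\oE$-modules}.  The
module $\bar U$ represented by a point is a non-unital algebra, and we
put $U=\one\oplus\bar U$.
\end{cons}

By \cite[\S2.2.4, \S4.8.1]{HA}, every algebra $A$ in $\aM$ is the
image of $U$ under an essentially unique colimit-preserving symmetric
monoidal functor
\[
\phi_{A}\colon\aU\longrightarrow\aM.
\]
It sends $M$ to the relative composition product
$M\circ_{\oE}\bar A$.  Let $X_{0}$ be the symmetric sequence with $S$
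in arity one and zero elsewhere.  The forgetful functor $\aU\to\aG$ is
$\phi_{FX_{0}}$; it is conservative and also preserves limits.

The modules that vanish in arities at most $s$ form the localizing
tensor ideal generated by the $\bar U^{\otimes j}$ with $j>s$.  We get
cofiber sequences $\tau_{>s}M\to M\to\tau_{s}M$, where $\tau_{s}$
discards the arities above $s$ and is a lax symmetric monoidal
localization.  Modules concentrated in arity $s$ are the same as
spectra with $\Sigma_{s}$-action, since $\oE(1)$ is contractible.

Let $T=\tau_{1}\bar U$ be the trivial module, so that
$\phi_{A}(T)=QA$.  As in \cite{Malin}, the \emph{Koszul dual} of $\oE$
is the coendomorphism operad $\CoEnd(T)$, whose $m$-th term is the
mapping spectrum $\map(T,T^{\otimes m})$.  It coacts on $QA$ through
$\phi_{A}$.  Its operadic suspension by a sphere $L$ is
$\CoEnd(L\sma T)$.

By~\eqref{eqfree}, the module $\overline{B^{n}U}$ is concentrated in
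arity one, where its value $L$ is an $n$-sphere.  So
$\overline{B^{n}U}=L\sma T$, and the coalgebra structure is a map of
non-unital operads
\[
\theta\colon\Sigma^{\infty}_{+}\oE\longrightarrow\CoEnd(L\sma T).
\]
Applying $\phi_{A}$ gives an equivalence
$\overline{B^{n}A}\simeq L\sma QA$, under which the coalgebra
structure on the left is the restriction along $\theta$ of the
coaction on the right.  These constructions are defined by twisting
morphisms and involve no choices, so they are functorial for
equivalences of $\oE$.  Theorem~\ref{maincoalg} is therefore a
consequence of the next two lemmas.

\begin{lem}
The map $\theta$ is an equivalence.
\end{lem}

\begin{proof}
Let $\phi=\phi_{ZX_{0}}\colon\aU\to\aG$.  The map
$X_{0}=\phi\bar U\to\phi T$ is an equivalence in arity one, so
projection to arity one gives a retraction $\phi T\to X_{0}$.
Consider the resulting map
\[
\map(M,T^{\otimes m})\longrightarrow\map(\phi M,X_{0}^{\otimes m}).
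\]
For $M=\bar U^{\otimes j}$, both sides vanish if $j\neq m$, and the
map is the identity of $\Sigma^{\infty}_{+}\Sigma_{m}$ if $j=m$.  Both
sides take colimits in $M$ to limits, so the map is an equivalence for
all $M$.  Taking $M=\overline{B^{n}U}$ identifies $\theta$ in arity
$m$ with the map
\[
\Sigma^{\infty}_{+}\oE(m)\longrightarrow
\map\bigl(\overline{B^{n}ZX_{0}},(\Sigma^{n}X_{0})^{\otimes m}\bigr)
\]
given by the coaction followed by projection to arity one.  By
Corollary~\ref{cordual}, this is the map
$\Sigma^{\infty}_{+}\oE(m)\to\map(Y^{\otimes m},FY)$ given by acting
on the generator $Y=\Sigma^{-n}X_{0}$.  It is an equivalence by the
formula for the free algebra.
\end{proof}

\begin{lem}
The spectrum $L$ is equivalent, naturally in $\oE$, to the cofiber
$S^{\oE}$ of $\Sigma^{\infty}_{+}\oE(2)\to S$.
\end{lem}

\begin{proof}
Work in bigraded spectra.  Let $Y$ and $Y'$ be copies of $S$ in
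weights $(1,0)$ and $(0,1)$, and put $A=FY\otimes FY'$.  The map
$(\oE(2)_{+}\sma\bar U^{\otimes 2})_{h\Sigma_{2}}\to\tau_{>1}U$ is an
equivalence in arities at most two.  So in weight $(1,1)$, $QA$ is the
cofiber of the multiplication
$\oE(2)_{+}\sma Y\otimes Y'\to Y\otimes Y'$.  This multiplication is
induced by the map $\oE(2)\to\oE(1)\times\oE(1)\simeq *$ that inserts
units, so the cofiber is $S^{\oE}$.

The tensor product of the universal twisting morphisms gives a map
$B^{n}A\to B^{n}FY\otimes B^{n}FY'$, natural in $\oE$, which is an
equivalence by Theorem~\ref{thmlurie}.  In weight $(1,1)$ it reads
$L\sma S^{\oE}\simeq L\sma L$.  Since $L$ is invertible, the lemma
follows.
\end{proof}

\section{The Completion Tower}\label{sectower}

The homotopy completion tower of $A$ consists of the algebras
$t_{s}A=\phi_{A}(\tau_{s}U)$.  Since the fiber of
$\tau_{s}U\to\tau_{s-1}U$ is concentrated in arity $s$, we have fiber
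sequences
\begin{equation}\label{eqlayer}
(\oE(s)_{+}\sma(QA)^{\otimes s})_{h\Sigma_{s}}\longrightarrow
t_{s}A\longrightarrow t_{s-1}A.
\end{equation}
We first compare this tower with the cobar tower, and then with the
Bousfield--Kan resolution.

\begin{proof}[Proof of Theorem~\ref{maintower}]
Let $P=\hC^{n}B^{n}U$, with underlying tower $\{P_{r}\}$.  The module
$\overline{B^{n}U}$ is concentrated in arity one.  By
Lemma~\ref{lemcells}, $P_{r}$ vanishes in arities above $r^{n}$, and
the tower $\{\tau_{s}P_{r}\}_{r}$ is constant for $r\geq s$.
Proposition~\ref{propconn}, applied to the underlying algebra of $U$
in $\aG$, then shows that $\tau_{s}U\to\tau_{s}P_{r}$ is an
equivalence for $r\geq s$.  Consider the maps of algebras under $U$
\[
P\longrightarrow\lim\nolimits_{s}\tau_{s}P\longleftarrow
\lim\nolimits_{s}\tau_{s}U,
\]
with the limits formed in $\Pro\aU$.  The first is an equivalence
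because each $P_{r}$ has bounded arity, and the second is one by what
we just showed.  Now apply $\Pro\phi_{A}$.
\end{proof}

The proof gives explicit bounds.  For $r\geq s$, the map
$U\to P_{r}$ factors through $\tau_{r^{n}}U$, and $P_{s}$ maps to
$\tau_{s}P_{s}\simeq\tau_{s}U$.  There is only one map
$\tau_{r^{n}}U\to\tau_{s}U$ under $U$.  Therefore the tower map
factors as
\begin{equation}\label{eqinter}
t_{r^{n}}A\longrightarrow C^{n}_{r}B^{n}A\longrightarrow
C^{n}_{s}B^{n}A\longrightarrow t_{s}A.
\end{equation}

The next construction is the one underlying \cite[11.1]{Heuts}.

\begin{cons}\label{consgamma}
Write $A^{\bullet}=(ZQ)^{\bullet+1}A$.  The functor $Q$ takes
$A\to A^{\bullet}$ to a split augmented cosimplicial object.  By
\eqref{eqlayer} and induction on $s$, the map
$t_{s}A\to\Tot t_{s}A^{\bullet}$ is an equivalence.  We define
$\gamma$ to be the composite
\[
A^{\wedge}_{Q}=\Tot A^{\bullet}\longrightarrow
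\Tot\lim\nolimits_{s}t_{s}A^{\bullet}\simeq
\lim\nolimits_{s}t_{s}A\simeq C^{n}B^{n}A.
\]
\end{cons}

For $X$ in $\aM$, let $J_{s}(X)$ be the fiber of $ZX\to t_{s}ZX$.  The
algebras $A^{j}=ZX^{j}$ are trivial, with $X^{0}=QA$ and
$X^{j+1}=QZX^{j}$, so we have the following reduction.

\begin{prop}\label{propreduce}
The fiber of $\gamma$ is the totalization of a cosimplicial object
with terms $\lim_{s}J_{s}(X^{j})$.  If $A=ZX$, then
$A^{\wedge}_{Q}\simeq A$ and the fiber of $\gamma$ is
$\lim_{s}J_{s}(X)$.
\end{prop}

The second statement holds because the resolution of a trivial algebra
is split.  Finally, $J_{s}(X)=\phi_{ZX}(\tau_{>s}U)$, and $\phi_{ZX}$
is $\phi_{ZX_{0}}$ followed by evaluation of symmetric sequences at
$X$.  Hence there is a weight decomposition
\begin{equation}\label{eqweight}
J_{s}(X)=\bigoplus_{m>s}J^{m}_{s}(X),\qquad
J^{m}_{s}(X)=\bigl((\tau_{>s}U\circ_{\oE}X_{0})(m)\sma
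X^{\otimes m}\bigr)_{h\Sigma_{m}},
\end{equation}
compatible with the tower maps.  For $m\geq 2$, $\Sigma J^{m}_{s}(X)$
is the weight $m$ part of $t_{s}ZX$.  In each weight the tower
$\{J_{s}(X)\}$ is eventually zero.  The issue is whether it vanishes
uniformly in the weight.

\section{Algebras over a Field}\label{secfield}

In this section we prove the following theorem.  Together with
Proposition~\ref{propreduce}, it gives Theorem~\ref{maincomp}(1).

\begin{thm}\label{thmfield}
Let $k$ be a field.  For each $s$ there is an $s'$ such that
$J_{s'}(X)\to J_{s}(X)$ is null for every $k$-module $X$.
\end{thm}

A map of $k$-modules is null if it is zero on homotopy groups.
By~\eqref{eqweight}, $J_{s}$ commutes with extension of scalars and
with filtered colimits.  Moreover
$J^{m}_{s}(\Sigma^{2}X)\simeq\Sigma^{2m}J^{m}_{s}(X)$, since
$\Sigma_{m}$ acts trivially on $(\Sigma^{2}k)^{\otimes m}$.  So it is
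enough to find an $s'$ that works for all finite $X$ over the prime
field, and we may shift each $X$ by any even amount.

Let $k$ be the prime field of characteristic $p\geq 0$, and let $W$ be
the wedge over $d\geq 1$ of $d$ copies of $S^{d}$.  We shift $X$ so
that $Y=(\Sigma^{n}X)^{\vee}$ is a retract of $k\sma W$, and we place
$X$ and $Y$ in weight one.  By~\eqref{eqinter} and
Corollary~\ref{cordual}, the map $t_{r^{n}}ZX\to t_{s}ZX$ factors
through the weightwise dual of
\[
\sk_{s}B^{n}FY\longrightarrow\sk_{r}B^{n}FY.
\]
This is a retract of the corresponding map for $A_{0}=F(k\sma W)$.
By~\eqref{eqfree}, $B^{n}A_{0}$ vanishes in weights at least two.
Theorem~\ref{thmfield} therefore follows, with $s'=r^{n}$, from the
next lemma, in which the weights no longer play a role.

\begin{lem}\label{lemkernel}
For each $s$ there is an $r\geq s$ such that the kernel of
$\pi_{*}\sk_{s}B^{n}A_{0}\to\pi_{*}B^{n}A_{0}$ maps to zero in
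$\pi_{*}\sk_{r}B^{n}A_{0}$.
\end{lem}

We treat the $n$ bar constructions one at a time.  Put
$A_{i}=B^{i}A_{0}$ and $H_{i}=\pi_{*}A_{i}$.  By May's approximation
theorem \cite{May},
\[
A_{i}\simeq k\sma(\Omega^{n-i}\Sigma^{n}W)_{+}
\]
as augmented $E_{n-i}$ algebras.  For $i<n$, $H_{i}$ is thus a
connected Hopf algebra of finite type.  We use three classical facts.
\begin{enumerate}
\item[(a)] The algebra $H_{n-1}$ is a tensor algebra.  For
$i\leq n-2$, $H_{i}$ is free graded commutative (polynomial if $p=2$).
\item[(b)] For $i\leq n-1$, $H_{i}$ is primitively generated.
\item[(c)] For $p$ odd and $i\leq n-2$, the homology suspension to
$H_{i+1}$ is injective on the odd degree indecomposables of $H_{i}$.
\end{enumerate}
For $p>0$, (a) and (b) are contained in Cohen's computation
\cite[\S\S1--3]{Cohen}; for $p=0$, see \cite{MM}.  Statement~(c) can
be read off from Cohen's generators, and is also a case of Browder's
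suspension theorem for simply connected $H$-spaces
\cite[5.14]{Browder}.

Let $\Phi_{r}H_{i+1}$ be the image of $\pi_{*}\sk_{r}BA_{i}$.  This is
the filtration of the bar spectral sequence
\[
E^{2}=\Tor^{H_{i}}(k,k)\Longrightarrow H_{i+1}.
\]
Put $q=\max(p,2)$.

\begin{lem}\label{lemss}
For $0\leq i\leq n-1$, this spectral sequence has $E^{q}=E^{\infty}$.
For $i=n-1$, $E^{\infty}$ is concentrated in filtrations at most one.
For $i\leq n-2$, $E^{\infty}$ is a tensor product of exterior
algebras, polynomial algebras, and truncated polynomial algebras of
height $p$, on generators of filtration one.
\end{lem}

\begin{proof}
The case $i=n-1$ is immediate from~(a).  For $i\leq n-2$, we have a
spectral sequence of Hopf algebras \cite{Clark}.  Let $V$ be the
filtration one part of $E^{2}$, graded by total degree; it is the
suspension of the module of indecomposables of $H_{i}$.  By~(a),
$E^{2}$ is free graded commutative on $V$ if $p=0$ and is exterior on
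$V$ if $p=2$.  In both cases the spectral sequence collapses.

Let $p$ be odd.  Then
$E^{2}=\Lambda(V_{\mathrm{odd}})\otimes\Gamma(V_{\mathrm{even}})$,
with primitives $V$ and with indecomposables in filtrations
$1,p,p^{2},\dotsc$.  The first non-zero differential, in the lowest
filtration where it is non-zero, kills decomposables and takes
primitive values.  So its length is $p^{j}-1$ for some $j\geq 1$, and
$E^{p-1}=E^{2}$.  The differential $d=d^{p-1}$ vanishes in filtrations
below $p$ and on decomposables of filtration $p$.  Hence
\[
\delta\colon V_{\mathrm{even}}\longrightarrow V_{\mathrm{odd}},\qquad
\delta(y)=d\gamma_{p}(y),
\]
is linear in each degree.

We claim that $\delta$ is injective.  Suppose that $y\neq 0$ and
$\delta(y)=0$.  Then $\gamma_{p}(y)$ is a permanent cycle, represented
by some $z\in\Phi_{p}H_{i+1}$.  By~(c), $y$ has non-zero image
$\bar y$ in $\Phi_{1}H_{i+1}$.  The $p$-fold reduced coproduct
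preserves the filtration, and $\bar H_{i+1}^{\otimes p}$ is zero in
filtrations below $p$.  So the $p$-fold reduced coproduct of $z$ is
exactly $\bar y^{\otimes p}$.  A homogeneous linear form $f$ with
$f(\bar y)=1$ then has $f^{p}(z)=1$.  This contradicts~(b), because
$p$-th powers of positive degree elements vanish in the dual of a
primitively generated Hopf algebra \cite[4.20]{MM}.

As a coalgebra, $E^{p-1}$ is cofree conilpotent cocommutative on $V$,
so the coderivation $d$ is determined by its projection to $V$, and
hence by $\delta$.  Choose a homogeneous basis $\{y_{\alpha}\}$ of
$V_{\mathrm{even}}$.  By the claim, $(E^{p-1},d)$ is the tensor
product of an exterior algebra with zero differential and the
complexes
\[
\Gamma(y_{\alpha})\otimes\Lambda(\delta y_{\alpha}),\qquad
d\gamma_{j}(y_{\alpha})=\delta y_{\alpha}\cdot
\gamma_{j-p}(y_{\alpha}).
\]
These have homology $k[y_{\alpha}]/(y_{\alpha}^{p})$.  Thus $E^{p}$
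has the stated form.  It is generated in filtration one, so there are
no further differentials.
\end{proof}

To assemble these spectral sequences we use ind-objects.  Let $\aK$ be
the essentially small category of $k$-modules with countable homotopy
groups, and let $c\colon\aK\to\Ind\aK$ be the inclusion.  It is exact
and symmetric monoidal, but it does not preserve realizations.
Instead, for an augmented $E_{j}$ algebra $A$ in $\aK$, the bar
construction $B^{j}(cA)$ is the ind-object $\{\sk_{r}B^{j}A\}_{r}$.
Lemma~\ref{lemkernel} will follow once we know that
$B^{n}(cA_{0})\to cA_{n}$ is an equivalence.  This map is the
composite
\[
B^{n}(cA_{0})\longrightarrow B^{n-1}(cA_{1})\longrightarrow\dotsb
\longrightarrow B(cA_{n-1})\longrightarrow cA_{n}
\]
of the maps $B^{n-i-1}\beta_{i}$, where
$\beta_{i}\colon B(cA_{i})\to cA_{i+1}$ is the canonical map of
$E_{n-i-1}$ algebras.  It remains to prove the following lemma.

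\begin{lem}
The map $\beta_{n-1}$ is an equivalence, and $B\beta_{i}$ is an
equivalence for $0\leq i\leq n-2$.
\end{lem}

\begin{proof}
Let $\aA$ be the category of ind-objects of countable graded
$k$-vector spaces.  It is abelian, with exact filtered colimits and an
exact tensor product.  The functor $\pi_{*}$ extends to a homological
functor $\Pi\colon\Ind\aK\to\aA$ that preserves filtered colimits and
tensor products.  It detects zero objects, because maps in $\aK$ that
vanish on homotopy groups are null.

Write $H=H_{i+1}$.  A class in $\pi_{*}\sk_{r}BA_{i}$ that first dies
in $\sk_{r'}BA_{i}$ gives rise to a non-zero differential of length at
least $r'-r$.  By Lemma~\ref{lemss}, a class that dies in $BA_{i}$
therefore dies in $\sk_{r+q}BA_{i}$.  It follows that $\Pi\beta_{i}$
is a monomorphism, which identifies $\Pi B(cA_{i})$ with the
subobject $\{\Phi_{r}H\}_{r}$ of $cH$.  For $i=n-1$ we have
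$\Phi_{1}H=H$, so $\beta_{n-1}$ is an equivalence.

Let $i\leq n-2$.  Then $\Pi\beta_{i}$ is the inclusion of a
subalgebra, and we compare the bar spectral sequences, in $\aA$, of
the source and target of $\beta_{i}$.  Let $N$ be the reduced bar
complex of $H$, with $N_{t}=\bar H^{\otimes t}$, filtered by the
tensor product of the filtrations $\Phi$.  By cofinality,
$\{(\Phi_{r}\bar H)^{\otimes t}\}_{r}\cong\{\Phi_{r}N_{t}\}_{r}$.  So
the map of $E^{2}$ terms in homological degree $t$ is
\begin{equation}\label{eqetwo}
\{H_{t}(\Phi_{r}N)\}_{r}\longrightarrow cH_{t}(N).
\end{equation}
The associated graded complex of $N$ is the bar complex of the algebra
$E^{\infty}$ of Lemma~\ref{lemss}.  For each monogenic factor of
$E^{\infty}$, the group $\Tor_{t}$ lies in filtrations at most $qt$,
and by the K\"unneth theorem the same holds for $E^{\infty}$.  Hence
$H_{t}(\Phi_{r}N)\to H_{t}(\Phi_{r+1}N)$ is an isomorphism for
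$r\geq q(t+1)$.  Since the filtration is exhaustive, \eqref{eqetwo} is
an isomorphism in $\aA$.  The skeletal filtrations are exhaustive and
bounded below, and filtered colimits in $\aA$ are exact.  So
$\Pi(B\beta_{i})$ is an isomorphism, and $B\beta_{i}$ is an
equivalence.
\end{proof}

This proves Lemma~\ref{lemkernel}, and with it
Theorem~\ref{thmfield}.

\section{Connective Algebras and Completion at a Maximal Ideal}
\label{secconn}

In this section $R$ is connective, and we prove the remaining parts of
Theorem~\ref{maincomp}.  Both use the following estimate.

\begin{lem}\label{lemest}
Let $e\geq -1$.  If $\bar A$ is $e$-connective, then so is $QA$.  If
$X$ is $e$-connective, then $J^{m}_{s}(X)$ is
$(m-s-1+me)$-connective.
\end{lem}

\begin{proof}
The module $\overline{BA}$ is built from the
$(\Sigma\bar A)^{\otimes j}$ with $j\geq 1$, so it is
$(e+1)$-connective.  Iterating and using~\eqref{eqbm} gives the first
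statement.

By Corollary~\ref{cordual}, $\Sigma^{n}(QZX_{0})(m)$ is dual to
$\oE(m)_{+}\sma S^{-nm}$.  The space $\oE(m)$ is equivalent to a
complex of dimension $(n-1)(m-1)$, so $(QZX_{0})(m)$ is
$(m-1)$-connective.  The weight $m$ part of $QZX$ is then
$(m-1+me)$-connective, and that of $(QZX)^{\otimes j}$ is
$(m-j+me)$-connective.  By~\eqref{eqlayer}, the weight $m$ part of
$t_{s}ZX$ is $(m-s+me)$-connective, which is the second statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maincomp}(2)]
By Lemma~\ref{lemest}, the modules $X^{j}$ of
Proposition~\ref{propreduce} are connective.  For a connective $X$, we
have $\pi_{d}J^{m}_{s}(X)=0$ when $m>d+s+1$, while $J^{m}_{s'}(X)=0$
when $m\leq s'$.  So $\pi_{d}J_{s'}(X)\to\pi_{d}J_{s}(X)$ is zero for
$s'\geq\max(s,d+s+1)$, and $\lim J_{s}(X)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maincomp}(3)]
Let $a_{1},\dotsc,a_{\ell}$ generate $\fm$, and let
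$K=R/a_{1}\otimes\dotsb\otimes R/a_{\ell}$.  We must show that
$K\otimes\gamma$ is an equivalence.  Since $K$ is a finite $R$-module,
$K\otimes(-)$ preserves limits.  By Proposition~\ref{propreduce}, it
suffices to show that $\lim_{s}K\otimes J_{s}(X)=0$ for $X=X^{j}$.

Let $k=\pi_{0}R/\fm$.  The $R$-modules $M$ for which the tower
$\{M\otimes J_{s}(X)\}$ is pro-zero form a thick subcategory.  It
contains all $k$-modules by Theorem~\ref{thmfield}, because
$k\otimes J_{s}(X)$ is $J_{s}(k\otimes X)$ formed over $k$.  The
homotopy groups of $K$ are killed by a power of $\fm$, so this
subcategory contains every Postnikov section $K_{\leq b}$.  If $R$ has
finitely many non-zero homotopy groups, then $K=K_{\leq b}$ for large
$b$, and we are done.

If instead $A$ is $(-1)$-connective, then so is $X$, and $J_{s}(X)$ is
$(-s-1)$-connective by Lemma~\ref{lemest}.  Fix $d$ and $s$, and take
$b\geq d+s+1$.  Then
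\[
\pi_{d}(K\otimes J_{s}(X))\cong\pi_{d}(K_{\leq b}\otimes J_{s}(X)).
\]
The map to this group from $\pi_{d}(K\otimes J_{s'}(X))$ factors
through $\pi_{d}(K_{\leq b}\otimes J_{s'}(X))$, and so it is zero for
large $s'$.  Again the limit vanishes.
\end{proof}

\section{A Trivial Algebra That Is Not Complete}\label{seccounter}

This last section proves Theorem~\ref{maincounter}.  The bound in
Theorem~\ref{thmfield} depends on the characteristic, and the reason
is an operation of arity $p$ that cannot be decomposed into operations
of smaller arity.  On a class of degree $-1$, these operations have
the same degree for all $p$.  The following lemma makes this precise
in the category of spectra.

\begin{lem}\label{lemclass}
Let $n\geq 2$.  For each odd prime $p$ there is a class
$z_{p}\in\pi_{-2}J^{p}_{p-1}(S^{-1})$ with non-zero image in
$H_{-2}(J^{p}_{1}(S^{-1});\bF_{p})$.
\end{lem}

\begin{proof}
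Formula~\eqref{eqweight} defines spectra $J^{p}_{s}(\oO)$, with
$X=S^{-1}$, for any non-unital operad $\oO$ with $\oO(1)$
contractible.  They are natural for the maps $E_{2}\to E_{n}\to\Com$.
It is enough to find a class for $E_{2}$ with non-zero image in
$H_{-2}(J^{p}_{1}(\Com);\bF_{p})$.

We have
\[
J^{p}_{p-1}(\oO)=(\oO(p)_{+}\sma(S^{-1})^{\sma p})_{h\Sigma_{p}}.
\]
Up to a shift, its mod $p$ homology is the weight $p$ part of the
homology of the free $\oO$-algebra on any class $x$ of odd degree.
For $\oO=E_{2}$, by Cohen's computation \cite{Cohen}, it has a basis
consisting of the top operation $\xi x$ and its Bockstein
$\beta\xi x$, which here have degrees $-1$ and $-2$.  For $\oO=\Com$,
the image of $\beta\xi x$ is the Bockstein of the lowest Dyer--Lashof
operation on $x$, and is non-zero.  By the Hurewicz theorem at $p$,
$\beta\xi x$ is the image of a homotopy class.

It remains to show that $J^{p}_{p-1}(\Com)\to J^{p}_{1}(\Com)$ is
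injective on $H_{-2}(-;\bF_{p})$.  For $\Com$, the two-sided bar
construction presents the arity $p$ term of the relative composition
product in~\eqref{eqweight} as the suspension spectrum of a based
simplicial set.  Its non-degenerate $t$-simplices, apart from the base
point, are the chains $\lambda_{0}<\dotsb<\lambda_{t}$ of partitions
of $\{1,\dotsc,p\}$ in which $\lambda_{0}$ is discrete and
$\lambda_{t}$ has more than $s$ blocks.  For $s=p-1$ only $t=0$
occurs.  For $s=1$ we have $t\leq p-2$.  When $t\geq 1$ the stabilizer
$G$ of the chain has order prime to $p$, since a $p$-cycle preserves
no partition with more than $1$ and fewer than $p$ blocks.  So the
cofiber of our map is built from spectra
$\Sigma^{t}((S^{-1})^{\sma p})_{hG}$ whose mod $p$ homology lies in
degree $t-p\leq -2$.  Its homology in degree $-1$ therefore vanishes,
which gives the injectivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maincounter}]
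Write $J^{m}_{s}=J^{m}_{s}(\Sigma^{-1}R)=R\sma J^{m}_{s}(S^{-1})$, and
let $\Lambda$ be the infinite set of odd primes $p$ with
$H\bF_{p}\sma R\neq 0$.  For $p\in\Lambda$, the image of $z_{p}$ in
$\pi_{-2}J^{p}_{1}$ is non-zero, as we see in mod $p$ homology.

Let $P_{s}$ be the cofiber of
$\bigoplus_{m}J^{m}_{s}\to\prod_{m}J^{m}_{s}$.  We have
$\lim_{s}\prod_{m}J^{m}_{s}=0$, since $J^{m}_{s}=0$ for $s\geq m$.  By
Proposition~\ref{propreduce}, the cofiber of $\gamma$ is therefore
$\lim_{s}P_{s}$.  Its homotopy group in degree $-2$ surjects onto
\[
\lim\nolimits_{s}\pi_{-2}P_{s}=
\lim\nolimits_{s}\Bigl(\prod\nolimits_{m}\pi_{-2}J^{m}_{s}\Big/
\bigoplus\nolimits_{m}\pi_{-2}J^{m}_{s}\Bigr).
\]
For a subset $\Lambda'\subset\Lambda$, the images of the $z_{p}$ with
$p\in\Lambda'$ and $p>s$ define an element of $\pi_{-2}P_{s}$.  These
elements are compatible as $s$ varies, because finitely many
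coordinates can be ignored.  Two subsets with infinite symmetric
difference give different elements for $s=1$.  So the limit is
uncountable.
\end{proof}

\end{document}
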